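\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\tg}{\mathsf t}
\newcommand{\s}{\mathsf s}
\newcommand{\m}{\mathsf m}
\newcommand{\D}{\mathsf D}
\newcommand{\rr}{\rightrightarrows}
\newcommand{\TT}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\dr}{\mathbf d}
\newcommand{\ldr}[1]{\pounds_{#1}}
\newcommand{\ip}[1]{\mathbf i_{#1}}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Integration of Dirac bialgebroids by parallel transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

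\begin{abstract}
  We give a short proof of Jotz Lean's theorem that Dirac bialgebroids
  classify the multiplicative Dirac structures on a source simply
  connected Lie groupoid. The Dirac structure is obtained by parallel
  transport along the source fibres. The proof uses no double vector
  bundles, no Dorfman connections and no earlier integration theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Dirac structures \cite{Courant90} include Poisson bivectors, closed
$2$-forms and foliations. On a Lie groupoid $G\rr M$, each of these
can be required to be compatible with the multiplication. It is then
governed by data on the Lie algebroid $A$ of $G$: a Lie bialgebroid
\cite{MaXu00}, an IM-$2$-form \cite{BuCrWeZh04,BuCaOr09} or an
infinitesimal ideal system \cite{JoOr14}. Ortiz \cite{Ortiz13} treated
the three cases together by calling a Dirac structure $\D$ on $G$
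\emph{multiplicative} if it is a Lie subgroupoid of
\[\TT G:=TG\oplus T^*G\ \rr\ Q:=TM\oplus A^*.\]
The pair $(G,\D)$ is then a \emph{Dirac groupoid}.

Jotz Lean \cite{Jotz14} identified the corresponding infinitesimal
object. To describe it, equip $B:=A\oplus T^*M=Q^*$ with the anchor
$\rho(a,\theta)=\rho(a)$ and with
\begin{align*}
\langle(a,\theta),(a',\theta')\rangle_d
  &=\theta(\rho(a'))+\theta'(\rho(a)),\\
[(a,\theta),(a',\theta')]_d
  &=([a,a'],\ldr{\rho(a)}\theta'-\ip{\rho(a')}\dr\theta).
\end{align*}

\begin{definition}[\cite{Jotz14}]\label{def}
  An \textbf{$A$-Manin pair} consists of a Courant algebroid $C\to M$,
  a Dirac structure $U\subseteq C$, an injective bundle map
  $\iota\colon U\to Q$ with $\pr_{TM}\circ\iota=\rho|_U$, and a bundle
  map $\Phi\colon B\to C$ preserving anchors, pairings and brackets,
  such that
  \[U+\Phi(B)=C\quad\text{and}\quad
    \langle u,\Phi(\tau)\rangle=\langle\iota(u),\tau\rangle
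    \quad\text{for all }(u,\tau)\in U\times_MB.\]
  A triple $(A,U,\iota)$, with $U$ a Lie algebroid, is a \textbf{Dirac
  bialgebroid} if it comes from an $A$-Manin pair. Two Dirac
  bialgebroids over $A$ are \textbf{equivalent} if they define the
  same subbundle $\iota(U)\subseteq Q$ with the same Lie algebroid
  structure.
\end{definition}

Let $U=\D\cap Q$ be the space of units of a multiplicative Dirac
structure, and let $\iota$ be its inclusion in $Q$. A \emph{star
section} over $u\in\Gamma(U)$ is a section $d$ of $\D$ with target
$u\circ\tg$ and with $d|_M=u$. We prove the following result, which is
\cite[Theorem 1.1]{Jotz14}.

\begin{theorem}\label{main}
  Let $G\rr M$ be a source simply connected Lie groupoid with Lie
  algebroid $A$. For every multiplicative Dirac structure $\D$ on $G$,
  the formula $[u,u']_U=\lb d,d'\rb|_M$, with $d,d'$ star sections
  over $u,u'$, makes $(A,U,\iota)$ a Dirac bialgebroid. The map
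  $\D\mapsto(A,U,\iota)$ is a bijection from multiplicative Dirac
  structures on $G$ to equivalence classes of Dirac bialgebroids over
  $A$.
\end{theorem}

The proof in \cite{Jotz14} passes through Dirac structures on the
total space of $A$. It combines the Courant algebroid constructed in
\cite{Jotz10}, Ortiz's integration theorem \cite{Ortiz13}, the
description of linear Dirac structures by Dorfman connections
\cite{Jotz18}, a long verification of the Courant axioms for an
explicit bracket, and a computation of the Lie algebroid of $\D$. We
know of no other proof of the general statement. The one given here
quotes none of these results. It needs only the groupoid structure of
$\TT G$, the Courant axioms, and the path independence of flat
parallel transport on a simply connected manifold.

The closest earlier argument is that of Li-Bland and Meinrenken
\cite{LiMe24}, which follows \cite[\S6.2.1]{LiBland12}. They assume
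that $A$ is itself a Dirac structure in $C$. They build a Courant
relation between $\TT G$ and $C\times\overline C$ from an action of
the jet groupoid of $G$ on $C$, and they recover Poisson groupoids as
preimages under this relation. We owe to them the idea of relating
$\TT G$ to $C$ over the units and spreading the relation by left
translations. Their theorem does not apply as it stands to
Definition~\ref{def}, where $\Phi|_A$ need not even have constant
rank. We replace the jet groupoid action by a flat connection, of the
Bott type familiar from Courant reduction \cite{BuCaGu07,Zambon08},
and their bracket computations by an invariance argument. The
subquotient $C$ of Section~\ref{differentiation}, and the use of
bisections to study it, are due to Jotz \cite{Jotz10}; we give a
complete proof of what we need.

\subsection*{Methodology and outline of the paper}
Section~\ref{preliminaries} recalls standard facts.
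Section~\ref{differentiation} constructs the $A$-Manin pair of a Dirac
groupoid. Section~\ref{integration} goes in the other direction. The
graph of $\Phi$ is an isotropic subbundle $L$ of $\TT G\oplus\tg^*C$,
and $L^\perp/L$ has a flat connection along the source fibres.
Transporting $U$ away from the units gives a Lagrangian subbundle $N$,
and $\D$ is the set of elements of $\TT G$ that $N$ relates to $U$.
Multiplicativity and involutivity follow from the invariance of $N$
and a check over the units. Section~\ref{examples} recovers two
classical cases.

One observation replaces most bracket computations. The expression
$\langle\lb c_1,c_2\rb,c_3\rangle$ is skew-symmetric up to derivatives
of pairings. If each of its three arguments belongs to one of two
families, then two of them belong to the same family, and these can be
moved into the bracket. So mixed brackets never have to be computed.

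\subsection*{Notation and conventions}
As in \cite{Jotz14}, Lie groupoids are Hausdorff, $M$ is viewed as a
submanifold of $G$, and $A=\ker T\s|_M$ carries the bracket of
right-invariant vector fields. Simply connected spaces are connected.
All anchors are written $\rho$. We identify $U$ with $\iota(U)$, and
$a\in A$ with $(a,0)\in B$. A subbundle is \emph{Lagrangian} if it
equals its orthogonal.

\section{Preliminaries}\label{preliminaries}
\subsection{Courant algebroids and Dirac structures}
A \textbf{Courant algebroid} \cite{LiWeXu97} is a vector bundle
$C\to M$ with a nondegenerate symmetric pairing, an anchor
$\rho\colon C\to TM$ and an $\R$-bilinear bracket on $\Gamma(C)$,
subject to the following axioms. Each $\lb c,\cdot\rb$ is a derivation
of the bracket (the Jacobi identity), and
$\Upsilon(c_1,c_2,c_3):=\langle\lb c_1,c_2\rb,c_3\rangle$ satisfies
\begin{equation}\label{skew}
\begin{split}
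\Upsilon(c_1,c_2,c_3)+\Upsilon(c_1,c_3,c_2)&=\rho(c_1)\langle c_2,c_3\rangle,\\
\Upsilon(c_1,c_2,c_3)+\Upsilon(c_2,c_1,c_3)&=\rho(c_3)\langle c_1,c_2\rangle.
\end{split}
\end{equation}
Define $\mathcal Df\in\Gamma(C)$ by
$\langle\mathcal Df,c\rangle=\rho(c)f$. It is a standard consequence
of the axioms (see \cite{Uchino02}) that $\rho$ preserves brackets,
that $\lb c,\cdot\rb$ is a derivation of the vector bundle $C$ over
$\rho(c)$, and that
\begin{equation}\label{leibniz}
\lb fc,c'\rb=f\lb c,c'\rb-(\rho(c')f)\,c+\langle c,c'\rangle\mathcal Df,
\qquad \lb\mathcal Df,c\rb=0.
\end{equation}
A \textbf{Dirac structure} is a Lagrangian subbundle whose sections
are closed under the bracket. The bundle $\TT G$ is a Courant
algebroid with anchor $\pr_{TG}$, pairing
$\langle(X,\alpha),(Y,\beta)\rangle=\alpha(Y)+\beta(X)$ and bracket
$\lb(X,\alpha),(Y,\beta)\rb=([X,Y],\ldr X\beta-\ip Y\dr\alpha)$.

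\subsection{Tangent and cotangent Lie groupoids}
We refer to \cite{Mackenzie05} for the groupoids $TG$ and $T^*G$. In
their sum $\TT G$, the equation
$(X,\alpha)\star(Y,\beta)=(Z,\gamma)$ means that $(X,Y,Z)$ is tangent
and $(\alpha,\beta,-\gamma)$ is conormal to the graph of the
multiplication $\m$. The source $\TT\s$, the target $\TT\tg$ and the
product are linear, and
\begin{equation}\label{mult}
\langle\xi\star\eta,\xi'\star\eta'\rangle
=\langle\xi,\xi'\rangle+\langle\eta,\eta'\rangle
\end{equation}
for composable $\xi,\xi'\in\TT_gG$ and $\eta,\eta'\in\TT_hG$.

The units form the Lagrangian subbundle $Q=TM\oplus TM^\circ$ of
$\TT G|_M$. A section of $\TT G$ restricts to a section of $Q$ when
its vector field is tangent to $M$ and its $1$-form pulls back to zero
on $M$. The bracket preserves these conditions, so
\begin{equation}\label{units}
\xi|_M,\ \xi'|_M\in\Gamma(Q)\quad\Longrightarrow\quad
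\lb\xi,\xi'\rb|_M\in\Gamma(Q).
\end{equation}

For $\tau=(a,\theta)\in\Gamma(B)$ put $\tau^r=(a^r,\tg^*\theta)$.
These sections span $\ker\TT\s$ and identify $B$ with $\ker\TT\s|_M$.
They satisfy $\tau^r(g)=\tau(\tg(g))\star0_g$ and
\begin{equation}\label{right}
\langle\xi,\tau^r\rangle=\langle\TT\tg\,\xi,\tau\rangle,\qquad
\langle\tau^r,\sigma^r\rangle=\tg^*\langle\tau,\sigma\rangle_d,\qquad
\lb\tau^r,\sigma^r\rb=[\tau,\sigma]_d^r.
\end{equation}
In particular $(\ker\TT\s)^\perp=\ker\TT\tg$.

If $a\in\Gamma(A)$ has compact support, then the flow $\phi_t$ of
$a^r$ is complete and satisfies $\phi_t(gh)=\phi_t(g)h$. We also write
$\phi_t$ for its natural lift to $\TT G$. This lift preserves the
pairing, and
$\frac d{dt}\big|_{t=0}\phi_t^{-1}\circ\xi\circ\phi_t=\lb a^r,\xi\rb$
for $\xi\in\Gamma(\TT G)$. The map $\phi_t\times\id\times\phi_t$
preserves the graph of $\m$, hence its tangent and conormal bundles.
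Therefore
\begin{equation}\label{translate}
\TT\s\circ\phi_t=\TT\s,\qquad
\phi_t(\xi\star\eta)=\phi_t(\xi)\star\eta.
\end{equation}

\section{The Dirac bialgebroid associated to a Dirac groupoid}
\label{differentiation}
In this section $\D$ is a multiplicative Dirac structure on an
arbitrary Lie groupoid $G$, and $U=\D\cap Q$.

\begin{lemma}\label{onto}
  $U$ is a subbundle of $Q$, and $\TT\tg\colon\D_g\to U_{\tg(g)}$ is
  onto for all $g\in G$.
\end{lemma}

\begin{proof}
  The map $\TT\tg$ restricts to a linear projection of $\D|_M$ with
  image $U$, so $U$ is a subbundle. By \eqref{right} and
  $\D=\D^\perp$, the annihilator of $\TT\tg(\D_g)$ consists of the
  $\tau\in B_{\tg(g)}$ with $\tau\star0_g\in\D$. Since $\D$ is a
  subgroupoid containing $0_g$, this annihilator is
  $\D\cap B_{\tg(g)}$. It does not change when $g$ is replaced by the
  unit $\tg(g)$, where the image of $\TT\tg$ is $U_{\tg(g)}$.
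\end{proof}

Call $d\in\Gamma(\D)$ a \textbf{lift} of $u\in\Gamma(U)$, and write
$d\sim u$, if $\TT\tg\circ d=u\circ\tg$. By Lemma~\ref{onto}, every
$u$ has a lift and lifts span $\D$ pointwise. A lift $d$ becomes a
star section if we subtract from it a section of the subbundle
$\D\cap\ker\TT\tg$ extending $d|_M-u$.

\begin{proposition}\label{lifts}
  There is a bracket $[\cdot\,,\cdot]_U$ on $\Gamma(U)$ such that
  $d\sim u$ and $d'\sim u'$ imply $\lb d,d'\rb\sim[u,u']_U$. For star
  sections, $[u,u']_U=\lb d,d'\rb|_M$.
\end{proposition}

\begin{proof}
  Let $e\sim u$ and $e'\sim u'$ be any two further lifts. Take
  $g\in G$ and put $m=\tg(g)$. We show that
  \begin{equation}\label{basic}
  \Upsilon(d,d',\tau^r)(g)=\Upsilon(e,e',\tau^r)(m)
  \qquad\text{for all }\tau\in\Gamma(B).
  \end{equation}
  For $\tau=(0,\theta)$ this holds because $[\rho(d),\rho(d')]$ and
  $[\rho(e),\rho(e')]$ are both $\tg$-related to $[\rho(u),\rho(u')]$.
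  For $\tau=a$ we may assume that $a$ has compact support. Since
  $\phi_t(g)=\phi_t(m)g$, the products
  \[\eta=e(m)^{-1}\star d(g),\qquad
    \eta'_t=e'(\phi_t(m))^{-1}\star d'(\phi_t(g))\]
  are defined. Both lie in $\D_g$, so they are orthogonal. By
  \eqref{translate} and \eqref{mult},
  \begin{align*}
  \langle\phi_t(d(g)),d'(\phi_t(g))\rangle
  &=\langle\phi_t(e(m))\star\eta,\ e'(\phi_t(m))\star\eta'_t\rangle\\
  &=\langle\phi_t(e(m)),e'(\phi_t(m))\rangle.
  \end{align*}
  Differentiating at $t=0$ gives
  $\Upsilon(a^r,d',d)(g)=\Upsilon(a^r,e',e)(m)$. By \eqref{skew} and
  \eqref{right},
  \[\Upsilon(d,d',a^r)=-\Upsilon(a^r,d',d)
    +\tg^*\bigl(\rho(u)\langle u',a\rangle-\rho(u')\langle u,a\rangle\bigr),\]
  and likewise for $e,e'$. This proves \eqref{basic}.

  By \eqref{right}, equation \eqref{basic} says that the section
  $\lb d,d'\rb$ of $\D$ is a lift of
  $[u,u']_U:=\TT\tg\circ\lb e,e'\rb|_M$. The last assertion follows
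  from \eqref{units}.
\end{proof}

\begin{theorem}\label{manin}
  With the bracket $[\cdot\,,\cdot]_U$, the triple $(A,U,\iota)$ is a
  Dirac bialgebroid.
\end{theorem}

\begin{proof}
  Put $W=\D+\ker\TT\s$. Its orthogonal $W^\perp=\D\cap\ker\TT\tg$ is a
  subbundle by Lemma~\ref{onto}, and $W^\perp\subseteq\D\subseteq W$.
  Let
  \[C=(W/W^\perp)|_M,\]
  with the induced nondegenerate pairing and with the anchor induced
  by $T\tg\circ\pr_{TG}$. Let $\Phi\colon B\to C$ be the quotient map.
  We have $\D|_M=U\oplus W^\perp|_M$, so $U$ embeds in $C$ as the
  Lagrangian subbundle $(\D/W^\perp)|_M$, and $C=U+\Phi(B)$. The
  conditions on anchors and pairings in Definition~\ref{def} hold by
  construction. It remains to define the bracket.

  For $g\in G$ consider the two surjections from
  $\D_g\oplus B_{\tg(g)}$ to $W_g$ and to $C_{\tg(g)}$ that send
  $(d,\tau)$ to $d+\tau^r(g)$ and to $\TT\tg\,d+\Phi(\tau)$. By
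  \eqref{right} they pull the two pairings back to the same form. As
  the pairing of $C$ is nondegenerate,
  \[\Psi\colon W\to\tg^*C,\qquad\Psi(d+\tau^r)=\TT\tg\,d+\Phi(\tau)\]
  is a well-defined surjection that preserves pairings and has kernel
  $W^\perp$. Write $\xi\sim c$ if $\xi\in\Gamma(W)$, $c\in\Gamma(C)$
  and $\Psi\circ\xi=c\circ\tg$. Then $\rho(\xi)$ is $\tg$-related to
  $\rho(c)$. The sections of $W^\perp$ are the lifts of $0$. So if
  $c=u+\Phi(\tau)$, the sections $\xi\sim c$ are exactly the
  $d+\tau^r$ with $d\sim u$.

  We claim that if $\xi_i\sim c_i$, then $\Upsilon(\xi_1,\xi_2,\xi_3)$
  is the pullback under $\tg$ of a function that depends only on
  $c_1,c_2,c_3$. Fix decompositions $c_i=u_i+\Phi(\tau_i)$, write
  $\xi_i=d_i+\tau_i^r$ and expand. In each term, two arguments are
  both lifts or both right-invariant. By \eqref{skew} we can move them
  to the first two places, at the cost of a sign and of pullbacks that
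  do not depend on the lifts. The claim then follows from
  \begin{equation}\label{pure}
  \lb d_i,d_j\rb\sim[u_i,u_j]_U,\qquad
  \lb\tau_i^r,\tau_j^r\rb\sim\Phi[\tau_i,\tau_j]_d.
  \end{equation}

  For $c_3=0$, comparison with $\xi_3=0$ shows that
  $\lb\xi_1,\xi_2\rb$ is orthogonal to $W^\perp$, so it is a section
  of $W$. For general $c_3$, the claim now shows that
  $\lb\xi_1,\xi_2\rb\sim\lb c_1,c_2\rb$ for a section
  $\lb c_1,c_2\rb$ of $C$ that depends only on $c_1$ and $c_2$. The
  Jacobi identity and \eqref{skew} pass from $\TT G$ to $C$, because
  $\sim$ respects brackets, pairings and anchors. By \eqref{pure}, $U$
  is a Dirac structure in $C$ with bracket $[\cdot\,,\cdot]_U$, and
  $\Phi$ preserves brackets.
\end{proof}

\section{The Dirac groupoid associated to a Dirac bialgebroid}
\label{integration}
Now let $G$ be source simply connected. Fix a Dirac bialgebroid
$(A,U,\iota)$ and an $A$-Manin pair $(C,U)$ that defines it. Put
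$n=\dim G=\rank B$ and $k=\rank U$, so that $\rank C=2k$. The
transpose $\Phi^*\colon C\to Q$ of $\Phi$ satisfies
\begin{equation}\label{transpose}
\Phi^*u=u\quad(u\in U),\qquad \pr_{TM}\circ\Phi^*=\rho,\qquad
\Phi(0,\dr f)=\mathcal Df.
\end{equation}
The first equality is part of Definition~\ref{def}. The second holds
on $U$ and on $\Phi(B)$, hence on $C$, and the third is its transpose.

\subsection{A flat connection along the source fibres}
Consider the vector bundle
\[E=\TT G\oplus\tg^*C\to G,\qquad
\langle(\xi,c),(\xi',c')\rangle=\langle\xi,\xi'\rangle-\langle c,c'\rangle.\]
A \textbf{pair} is a section of $E$ of the form $p=(\xi,c\circ\tg)$
with $\xi\in\Gamma(\TT G)$ and $c\in\Gamma(C)$; we write it as
$(\xi,c)$. Pairs are bracketed componentwise, and we set
$\Upsilon(p_1,p_2,p_3)=\langle\lb p_1,p_2\rb,p_3\rangle$.

The pairs $\hat\tau=(\tau^r,\Phi(\tau))$, for $\tau\in\Gamma(B)$, are
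closed under the bracket. By \eqref{right} they span an isotropic
subbundle $L$ of rank $n$, with
\[L^\perp=\{(\xi,c)\in E\mid\TT\tg\,\xi=\Phi^*c\}.\]
If a pair $(\xi,c)$ takes values in $L^\perp$, then $\rho(\xi)$ is
$\tg$-related to $\rho(c)$ by \eqref{transpose}. So \eqref{skew} holds
for such pairs, with $\rho(\xi)$ as anchor. In particular,
\begin{equation}\label{alternating}
\Upsilon\text{ is skew-symmetric on pairs with values in an isotropic
subbundle of }L^\perp.
\end{equation}

For $a\in\Gamma(A)$, the vector field $a^r$ is $\tg$-related to
$\rho(\Phi(a))$. Hence $\lb\hat a,\cdot\rb$ extends from pairs to a
derivation $\delta_a$ of $E$ over $a^r$. It preserves the pairing and
$L$, hence also $L^\perp$. The Jacobi identity gives
$[\delta_a,\delta_b]=\delta_{[a,b]}$.

If $a$ has compact support, then $\delta_a$ generates the flow
$(\xi,c)\mapsto(\phi_t(\xi),\psi_t(c))$ on $E$, where $\psi_t$ is the
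flow on $C$ of the derivation $\lb\Phi(a),\cdot\rb$. We call a finite
composite $(\phi,\psi)$ of such maps a \textbf{translation}. We use
two facts about translations.
\begin{enumerate}
\item[(T1)] A subbundle of $E$ preserved by all $\delta_a$ is
  invariant under translations, and so is a tensor on it that is
  killed by all $\delta_a$. This is uniqueness for linear differential
  equations.
\item[(T2)] For every $g\in G$ there is a translation with
  $\phi(\s(g))=g$. Indeed, the $a^r$ span $\ker T\s$, so the orbits
  are open in the source fibres, which are connected.
\end{enumerate}

Over the units, define
\[N_0=L|_M\oplus\{(u,u)\mid u\in U\}\subseteq L^\perp|_M.\]
The sum is direct because $Q\cap B=0$ in $\TT G|_M$. It is isotropic
because $Q$ is isotropic in $\TT G|_M$ and $U$ is isotropic in $C$. It
has rank $n+k$, so it is Lagrangian. It projects onto
$C=\Phi(B)+U$.

\begin{proposition}\label{transport}
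  There is a unique subbundle $N\subseteq E$ that is preserved by all
  $\delta_a$ and satisfies $N|_M=N_0$. It is Lagrangian, satisfies
  $L\subseteq N\subseteq L^\perp$, and projects onto $\tg^*C$.
\end{proposition}

\begin{proof}
  For $f\in C^\infty(M)$, the difference
  $\delta_{fa}-(\tg^*f)\delta_a$ is an endomorphism of $E$. By
  \eqref{leibniz} and \eqref{transpose}, it sends $(\xi,c)\in L^\perp$
  to $(\tau^r,\Phi(\tau))\in L$, where
  \[\tau=\bigl(-(\rho(c)f)\,a,\ \langle\Phi(a),c\rangle\,\dr f\bigr).\]
  Hence $\nabla_{a^r}=\delta_a$ defines a partial connection on
  $L^\perp/L$ along $\ker T\s\simeq\tg^*A$. It is flat because
  $[\delta_a,\delta_b]=\delta_{[a,b]}$.

  The source fibres are simply connected, so parallel transport from
  $\s(g)$ to $g$ does not depend on the path. It is smooth in $g$,
  since locally the path can be chosen to depend smoothly on $g$.
  Transporting $N_0/L$ therefore gives a parallel subbundle of
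  $L^\perp/L$. Let $N$ be its preimage in $L^\perp$. Uniqueness and
  the remaining properties follow from (T1), (T2) and the properties
  of $N_0$.
\end{proof}

\subsection{The multiplicative Dirac structure}
Define
\[\D=\{\xi\in\TT G\mid(\xi,u)\in N\text{ for some }u\in U\}.\]

\begin{proposition}\label{subgroupoid}
  $\D$ is a Lagrangian subbundle and a Lie subgroupoid of $\TT G$,
  with units $U$. The map $\TT\tg\colon\D\to U$ is fibrewise onto.
\end{proposition}

\begin{proof}
  The kernel of the surjection $N\to\tg^*(C/U)$ is a subbundle of rank
  $n$. Its elements $(\xi,u)$ lie in $L^\perp$, so $u=\TT\tg\,\xi$.
  Hence it projects isomorphically to $\D$, which is thus a subbundle
  of rank $n$. It is isotropic because $N$ and $U$ are. We have
  $U\subseteq\D$ by the definition of $N_0$, and
  $\TT\tg(\D_g)=U_{\tg(g)}$ because $N$ projects onto $\tg^*C$.

  Next we prove that every $(\xi,c)\in N_g$ has the following
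  property:
  \begin{equation}\label{product}
  \TT\s\,\xi\in U,\quad\text{and}\quad(\xi\star\eta,c)\in N
  \text{ for all }\eta\in\D\text{ with }\TT\tg\,\eta=\TT\s\,\xi.
  \end{equation}
  If $g$ is a unit, then $(\xi,c)=(u+\tau,u+\Phi(\tau))$ and
  $\TT\s\,\xi=u$. For $\eta\in\D_h$ with target $u$, linearity of the
  product gives $\xi\star\eta=u\star\eta+\tau\star0_h$, so
  \[(\xi\star\eta,c)=(\eta,u)+(\tau^r(h),\Phi(\tau))\in N.\]
  Translations preserve \eqref{product}, by \eqref{translate} and the
  invariance of $N$. By (T2), it holds for all $g$.

  Taking $c\in U$, we find that $\TT\s(\D)\subseteq U$ and that $\D$
  is closed under products. For inverses, let $\xi\in\D_g$ and
  $\eta\in\D_{g^{-1}}$. Choose $\xi'\in\D_g$ with
  $\TT\tg\,\xi'=\TT\s\,\eta$. By \eqref{mult},
  \[\langle\xi^{-1},\eta\rangle
    =\langle\TT\s\,\xi,\eta\star\xi'\rangle-\langle\xi,\xi'\rangle=0,\]
  since all four entries on the right lie in $\D$. So
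  $\xi^{-1}\in\D^\perp=\D$. Finally, $\TT\tg\colon\D\to U$ is a
  submersion, being fibrewise onto over $\tg$, and by inversion so is
  $\TT\s$.
\end{proof}

Lifts and star sections therefore exist as in
Section~\ref{differentiation}, and lifts span $\D$. If $d\sim u$, then
the pair $(d,u)$ takes values in $N$.

\begin{proposition}\label{involutive}
  $\D$ is a Dirac structure, and the bracket that it induces on $U$ is
  the given one.
\end{proposition}

\begin{proof}
  Call a pair with values in $N$ an $N$-pair. Since $N$ projects onto
  $\tg^*C$, every element of $N$ is a value of an $N$-pair. For
  $N$-pairs, the value of $\Upsilon(p_1,p_2,p_3)$ at $g$ depends on
  $p_3$ only through $p_3(g)$. By \eqref{alternating} the same holds
  for $p_1$ and $p_2$. So $\Upsilon$ defines a tensor
  $\Upsilon_N\in\Gamma(\bigwedge^3N^*)$.

  Each $\delta_a$ maps $N$-pairs to $N$-pairs, preserves the pairing,
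  and is a derivation of the bracket of pairs. Hence it kills
  $\Upsilon_N$. By (T1) and (T2), $\Upsilon_N$ vanishes if it vanishes
  on $N_0$, which we now check.

  The bundle $L$ is spanned by the $\hat\tau$ with $\tau=(a,\dr f)$.
  For such $\tau$ and an $N$-pair $p$, \eqref{leibniz} and
  \eqref{transpose} give $\lb\hat\tau,p\rb=\delta_ap\in\Gamma(N)$. So
  $\Upsilon_N$ vanishes as soon as one argument lies in $L$. For three
  arguments of the form $(u_i,u_i)$, choose star sections $d_i$ over
  $u_i\in\Gamma(U)$. The value of $\Upsilon_N$ is
  \[\Upsilon(d_1,d_2,d_3)|_M-\Upsilon(u_1,u_2,u_3).\]
  The first term vanishes by \eqref{units}, and the second because $U$
  is a Dirac structure. Thus $\Upsilon_N=0$.

  As $N$ is Lagrangian, $N$-pairs are closed under the bracket. So if
  $d\sim u$ and $d'\sim u'$, then $(\lb d,d'\rb,\lb u,u'\rb)$ is an
  $N$-pair. This means that $\lb d,d'\rb$ is a section of $\D$ and a
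  lift of $\lb u,u'\rb\in\Gamma(U)$. Since $\D$ is isotropic and
  spanned by lifts, the Leibniz rules show that $\Gamma(\D)$ is closed
  under the bracket. Proposition~\ref{lifts} then gives
  $[u,u']_U=\lb u,u'\rb$.
\end{proof}

\subsection{Conclusion and main result}
It remains to see that $\D$ is the only integration.

\begin{proposition}\label{unique}
  If a multiplicative Dirac structure $\D'$ on $G$ has the Lie
  algebroid $U$ as its space of units, then $\D'=\D$.
\end{proposition}

\begin{proof}
  Put
  \[N'=L+\{(d,\TT\tg\,d)\mid d\in\D'\}\subseteq L^\perp.\]
  Its fibres are isotropic. They project onto the fibres of $C/U$,
  with kernels that contain the fibres of a copy of $\D'$, so their
  dimension is at least $n+k$. Hence $N'$ is a Lagrangian subbundle.
  It contains $N_0$, so $N'|_M=N_0$.

  The bundle $N'$ is spanned by two families of pairs: the $\hat\tau$,
  and the $(d,u)$ with $d\in\Gamma(\D')$ a lift of $u$. Each family is
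  closed under the bracket, the second by Proposition~\ref{lifts} and
  the hypothesis on the bracket of $U$. Among any three of these
  pairs, two belong to the same family. By \eqref{alternating},
  $\Upsilon$ therefore vanishes on them. In particular
  $\delta_ap=\lb\hat a,p\rb$ is orthogonal to $N'$ for each such pair
  $p$, so $\delta_a$ preserves $N'$. Proposition~\ref{transport} gives
  $N'=N$. Thus $\D'\subseteq\D$, and the ranks agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  The map is well defined by Proposition~\ref{lifts} and
  Theorem~\ref{manin}. Given a class of Dirac bialgebroids, choose any
  $A$-Manin pair that defines it. Propositions~\ref{subgroupoid}
  and~\ref{involutive} provide a preimage of the class, and
  Proposition~\ref{unique} shows that there is no other.
\end{proof}

\subsection{An explicit formula}
Given $g\in G$, choose a translation $(\phi,\psi)$ with
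$\phi(\s(g))=g$. It maps $N_{\s(g)}$ to $N_g$ and preserves $L$, so
\[\D_g=\bigl\{\phi(u)+\tau^r(g)\ \big|\ u\in U_{\s(g)},\
\tau\in B_{\tg(g)},\ \psi(u)+\Phi(\tau)\in U\bigr\}.\]
The proof also covers source fibres that are merely connected; compare
\cite{LiMe24} for the case where $A$ is a Dirac structure in $C$.

\begin{corollary}
  If $G$ is source connected, then $\D\mapsto(A,U,\iota)$ is
  injective. A class lies in its image if and only if, for every
  $m\in M$, the holonomy of $\nabla$ along loops in $\s^{-1}(m)$ based
  at $m$ preserves $(N_0/L)_m$.
\end{corollary}

\begin{proof}
  Simple connectivity was used only to extend $N_0/L$ to a parallel
  subbundle, and the holonomy condition says exactly that this is
  possible. If the class comes from some $\D'$, then $N'/L$ in the
  proof of Proposition~\ref{unique} is such an extension.
\end{proof}

\section{Examples}\label{examples}
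Let $G$ be source simply connected. The proof of Lemma~\ref{onto}
shows that $\D\cap\ker\TT\s$ consists of the $\tau^r(g)$ with $\tau$
in the annihilator $U^\circ\subseteq B$. We apply this to two Dirac
bialgebroids described in \cite[\S7]{Jotz14}.

\subsection{Poisson groupoids}
A Lie bialgebroid $(A,A^*)$, with dual anchor $\rho_\star$, gives
$C=A\oplus A^*$ and $U=\{(\rho_\star\alpha,\alpha)\mid\alpha\in A^*\}$.
If $(X,0)\in\D$, then its source lies in $U\cap TM=0$. So $X=a^r(g)$
with $a\in U^\circ\cap A=0$. Hence $\D\cap TG=0$, and $\D$ is the
graph of a multiplicative Poisson structure, as in \cite{MaXu00}.

\subsection{Presymplectic groupoids}
An IM-$2$-form $\sigma\colon A\to T^*M$ gives $C=TM\oplus T^*M$ and
$U=\{(X,\sigma^*X)\mid X\in TM\}$. Now $U\cap A^*=0$ and
$U^\circ\cap T^*M=0$, so the same argument gives $\D\cap T^*G=0$.
Hence $\D$ is the graph of a closed multiplicative $2$-form, as in
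\cite{BuCrWeZh04,BuCaOr09}.

\end{document}
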